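\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\h}{{\rm h}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{{\varepsilon}}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Perfect Powers in Families of Sequences]{Perfect Powers in Families
of Fibonacci and Lehmer Sequences: Effective Bounds and Class Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n(x)$ be the $n$-th Fibonacci polynomial. We give an effective
absolute bound for all four unknowns in the equation $F_n(x)=y^p$, where
$x\ge1$, $n\ge3$ and $p\ge2$. This follows from a theorem on Lehmer sequences
with parameters $(R,-q)$. If $R$ exceeds a fixed power of $2q$, then an odd
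term of odd index $n\ge 3$ can be an $m$-th power, with $m$ prime to the
number of units of $\Q(\sqrt{-Rq})$, only if this field has an ideal class of
order $m$. For the underlying equation in $\Q(\sqrt{-Rq})$ we determine the
optimal power of $q$ for every odd prime exponent.
\end{abstract}
\maketitle

\section{Introduction}

Bugeaud, Mignotte and Siksek \cite{BMS} proved that $0$, $1$, $8$ and $144$
are the only perfect powers among the Fibonacci numbers. Their proof uses
the modular method and linear forms in logarithms, and both tools depend on
the particular sequence. The Fibonacci sequence is the member $x=1$ of the
family
\[
F_0(x)=0,\qquad F_1(x)=1,\qquad F_{n+2}(x)=xF_{n+1}(x)+F_n(x).
\]
As $x$ grows, so do the levels of the newforms, the bound for the exponent
and the discriminants of the Thue equations, so that each $x$ poses a new
problem. Our first aim is to treat the whole family at once, and to do so
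effectively.

\begin{thm}\label{thm:Fib}
There is an effectively computable absolute constant $C$ such that every
solution of
\begin{equation}\label{eqn:Fib}
F_n(x)=y^p
\end{equation}
in integers $x\ge1$, $n\ge3$, $y\ge2$, $p\ge2$ satisfies
$\max\{x,n,y,p\}\le C$.
\end{thm}

\begin{cor}
If the integer $D$ exceeds an effectively computable absolute constant, then
for every $p\ge2$ each of the equations $X^2-DY^{2p}=-1$ and
$X^2-DY^{2p}=-4$ has at most one solution in positive integers.
\end{cor}

Our second aim is to let both coefficients of the recurrence vary. Let $R$
and $q$ be coprime positive integers, and put
\[
u_0=0,\qquad u_1=1,\qquad u_{n+2}=\sqrt R\,u_{n+1}+q\,u_n,
\qquad \K=\Q(\sqrt{-Rq}).
\]
The terms of odd index are integers, the \emph{Lehmer numbers}; thus
$u_3=R+q$ and $u_5=R^2+3Rq+q^2$. They are odd unless $3\mid n$ and $Rq$ is
odd. When $R$ is a square we obtain a Lucas sequence, and $(R,q)=(x^2,1)$
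gives $F_n(x)$. This larger family contains infinitely many perfect powers,
even with $q=1$, as $u_3$ shows. We prove that for large $R$ they force the
class group of $\K$ to be large.

\begin{thm}\label{thm:Lehmer}
Suppose that $u_n=y^m$, where $n\ge3$ and $y$ are odd and $m$ is prime to
the number of roots of unity in $\K$. Then the class group of $\K$ has an
element of order $m$, provided that one of the following holds.
\begin{enumerate}
\item[(a)] $R>(2q)^{C}$, where $C$ is an effectively computable absolute
constant.
\item[(b)] $R>C(\eps)\,q^{5+\eps}$, where $\eps>0$ and $C(\eps)$ depends
only on $\eps$.
\end{enumerate}
\end{thm}

Both theorems come from a statement that does not involve class groups.
For $n=2k+1$ put
\[
\Gamma_n=u_{k+1}+u_k\sqrt{-q},\qquad
\theta_n=\Gamma_n/\overline{\Gamma}_n .
\]
Then $u_n=\Gamma_n\overline{\Gamma}_n$ and $\theta_n\in\K$. Let
\[
e(3)=3,\qquad e(p)=\frac{p}{p-4}\quad\text{for primes $p\ge5$.}
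\]

\begin{thm}\label{thm:theta}
Let $\eps>0$. Suppose that $n\ge3$ is odd, that $p$ is an odd prime, and
that $\theta_n$ is a $p$-th power in $\K$. Then
\begin{enumerate}
\item[(a)] $R\le C_1\,q^{p+\eps}$, where $C_1$ is effectively computable in
terms of $p$ and $\eps$;
\item[(b)] $R\le 3q^{1+\eps}$ if $p>C_2$, where $C_2$ is effectively
computable in terms of $\eps$;
\item[(c)] $R\le C_3\,q^{e(p)+\eps}$, where $C_3$ depends only on $\eps$.
\end{enumerate}
For no odd prime $p$ can $e(p)$ be replaced in {\rm (c)} by a smaller number.
\end{thm}

The argument runs as follows.
\begin{enumerate}
\item[(i)] If $\theta_n=\xi^p$, then $\xi$ is extremely close to
$\zeta\lambda^{1/(2p)}$. Here $\zeta$ is a $p$-th root of unity, and
$\lambda\in\K$ is close to $1$ and independent of $n$. Liouville's inequality
just fails to exclude such an approximation. We exploit the fact that the
degree of $\zeta$ is at most $p-1$, rather than $p$.
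\item[(ii)] For fixed $n$ and $p$, this fact allows us to apply Runge's
method.
\item[(iii)] For fixed $p$ and large $n$, it allows us to apply the
Thue--Siegel principle. Together with (ii) this gives
Theorem~\ref{thm:theta}(a). The same construction applied to many solutions
at once gives the optimal exponent.
\item[(iv)] For large $p$, the approximation in (i) is a linear form in three
logarithms. The usual estimates lose a factor $\log R$. We prove an estimate
for this form that is free of that factor, and deduce
Theorem~\ref{thm:theta}(b).
\item[(v)] Factorisation in $\K$ yields Theorem~\ref{thm:Lehmer}, and the
case $\K=\Q(\ii)$ yields Theorem~\ref{thm:Fib}.
\end{enumerate}

We add a few comments on the limits of these results. One expects that the
only solutions of \eqref{eqn:Fib} are $F_6(1)=8$, $F_{12}(1)=144$ and
$F_7(2)=169$. Theorem~\ref{thm:Fib} reduces this to a finite computation,
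but one that is far out of reach, and we do not prove it. The constants
$C(\eps)$ and $C_3$ are ineffective, although Theorem~\ref{thm:theta}(a)
gives the optimal exponent effectively for $p=3$ and $p=5$. We do not know
whether the exponent $5$ is optimal in Theorem~\ref{thm:Lehmer}(b). It cannot
be lowered below $3$, because
\[
(8a^3+3a)^2+(3a^2+1)=(4a^2+1)^3,
\]
and $3a^2+1$ is a square, so that $\K=\Q(\ii)$, for infinitely many $a$.

Section~\ref{sec:survey} reviews earlier work. Steps (i), (ii) and (iii)
occupy Sections~\ref{sec:prelim}, \ref{sec:small} and~\ref{sec:large}, and
step (iv) occupies Sections~\ref{sec:logs} and~\ref{sec:exponent}. The
theorems are deduced in the last two sections. No conjecture and no machine
computation is used.

\section{A Short Survey of Earlier Work}\label{sec:survey}

We know of no earlier effective bound for the solutions of \eqref{eqn:Fib}
with odd $p$ that is uniform in $x$ and $n$. The closest results are the
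following.

\begin{itemize}
\item For each fixed $x$, the solutions of \eqref{eqn:Fib} are effectively
bounded. This is a case of a theorem of Peth\H{o} \cite{Pe82} and of Shorey
and Stewart \cite{ShSt}.
\item The case $x=1$ is solved in \cite{BMS}. The case $x=2$ is due to
Peth\H{o} \cite{Pe92} and Cohn \cite{Co96}.
\item For $x\ge1$ and $n\ge3$, the number $F_n(x)$ is a square only if
$(x,n)=(1,12)$ or $(2,7)$; see Nakamula and Peth\H{o} \cite{NP}.
\item Bennett \cite{Be} showed how to solve $X^2-DY^{2p}=1$ for a given $D$
by the modular method. Silliman and Vogt \cite{SV} bounded the exponent for
a given real Lucas sequence, and solved the cases $x=3,5,7$ of
\eqref{eqn:Fib}, assuming the Frey--Mazur conjecture.
\item For Lehmer sequences with $q=1$, Gheisari \cite{Gh} obtained
restrictions on the divisors of $n$ that are uniform in $R$, and bounds for
$R$ for certain fixed pairs consisting of a divisor of $n$ and an exponent.
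That paper records the example $R=35$, $u_5=11^3$, in which $\K$ has class
number $2$.
\item For $n=3$, Theorem~\ref{thm:Lehmer} belongs to the classical subject of
divisibility of class numbers; see Cohn \cite{Co03} for the case $q=1$.
\end{itemize}

Several of our tools are borrowed. A factorisation over $\Z[\ii]$ is used in
\cite[Section 9]{BMS} to produce Thue equations. Runge's method on unramified
coverings was developed by Levin \cite{Le}, and our
Proposition~\ref{prop:small}(a) is an instance of the decomposition
phenomenon of Sprind\v{z}uk \cite{Sp}. Section~\ref{sec:large} follows the
Thue--Siegel principle of Bombieri \cite{Bo82}, applied to roots in
\cite{BM} and \cite{Bo93}. The use there of filtrations and the law of large
numbers comes from Faltings and W\"ustholz \cite{FW}. It has been known since
Shorey \cite{Sh} that linear forms in logarithms admit better estimates when
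all the numbers are close to $1$; see also \cite{Bu}. In
Section~\ref{sec:logs} only one of them need be. The auxiliary function of
that section is of Waldschmidt's type, and we use Fel'dman's binomial
polynomials; both are described in \cite{W}.

\section{Preliminaries}\label{sec:prelim}

We write $\h$ for the absolute logarithmic height and $\mu_p$ for the group
of $p$-th roots of unity. Absolute values $|\cdot|_v$ on a number field $\LL$
extend the usual ones on $\Q$, and the product formula has the weights
$d_v=[\LL_v:\Q_v]/[\LL:\Q]$. An imaginary quadratic field has only one
infinite place. Hence, if $\gamma_1,\gamma_2$ lie in such a field and
$P\in\Z[X,Y]$ does not vanish at $(\gamma_1,\gamma_2)$, the product formula
gives
\begin{equation}\label{eqn:Liouville}
\log|P(\gamma_1,\gamma_2)|\ge-(\deg_XP)\,\h(\gamma_1)-(\deg_YP)\,\h(\gamma_2).
\end{equation}

By a \emph{solution} we shall mean a tuple $(R,q,n,p,\xi)$ with $R,q$
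coprime, $p$ an odd prime, $\xi\in\K$, and
\[
\theta_n=\xi^p,\qquad R>q\ge1,\qquad R\ge4,\qquad n=2k+1\ge3 .
\]
We abbreviate $\Gamma_n,\theta_n$ to $\Gamma,\theta$, and we put
\[
z=\ii\sqrt{q/R}\in\K,\qquad \lambda=\frac{1+2z}{1-2z},\qquad
H=\tfrac12\log R,\qquad \kappa=1-\frac{\log q}{\log R}.
\]
Since $z^2=-q/R$, we have
\begin{equation}\label{eqn:z}
\h(z)=H,\qquad |z|=e^{-\kappa H},\qquad
\sum_{v\nmid\infty}d_v\log^+|1/z|_v=(1-\kappa)H .
\end{equation}
Throughout, $\kappa_0$ denotes a rational number with $0<\kappa_0<1$.

\subsection{Identities and Heights}
Define $a_j\in\Z[Z^2]$ by $a_{-1}=0$, $a_0=1$ and $a_{j+1}=a_j-Z^2a_{j-1}$,
and put $G(Z)=a_k+Za_{k-1}$. Then $G(0)=1$ and $u_{j+1}=R^{j/2}a_j(z)$, so
\[
\Gamma=R^{k/2}G(z),\qquad \theta=G(z)/G(-z).
\]
In particular $\Gamma$ is an algebraic integer whose square lies in $\K$.
Binet's formula gives the standard identities
\begin{equation}\label{eqn:prod}
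\Gamma\overline\Gamma=u_{k+1}^2+qu_k^2=u_n
=\prod_{j=1}^k\Bigl(R+4q\cos^2\frac{\pi j}{n}\Bigr).
\end{equation}
These hold for all $R$ and $q$, so
$G(Z)G(-Z)=\prod_j(1-4Z^2\cos^2(\pi j/n))$. Thus $G$ has degree $k$, and the
$2k$ zeros of $G(Z)G(-Z)$ are distinct. By induction,
$a_k^2-a_ka_{k-1}+Z^2a_{k-1}^2=a_k^2-a_{k+1}a_{k-1}=Z^{2k}$. This may be
rewritten as
\begin{equation}\label{eqn:key}
(1+2Z)\,G(-Z)^2-(1-2Z)\,G(Z)^2=4Z^n .
\end{equation}
Consequently
\begin{equation}\label{eqn:close}
\frac{\theta^2}{\lambda}-1=\frac{-4z^n}{(1+2z)\,G(-z)^2}\ne0 .
\end{equation}

\begin{lem}\label{lem:heights}
For any solution, the ideal $(\Gamma,\overline\Gamma)$ of
$\Q(\sqrt R,\sqrt{-q})$ divides $2$. Moreover
\[
H-2\le\h(\lambda)\le H+1,\qquad
k(H-1)\le p\,\h(\xi)\le k(H+1),\qquad \h(\xi)\ge\tfrac12\log2 .
\]
\end{lem}
\begin{proof}
Put $s=\sqrt{-q}$. By \eqref{eqn:key},
$(\sqrt R+2s)\overline\Gamma^2-(\sqrt R-2s)\Gamma^2=4s^n$. Also
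$\Gamma\equiv R^{k/2}\pmod s$, so $\Gamma$ is prime to $s$. This proves the
first assertion.

All conjugates of $\Gamma$ have modulus $\sqrt{u_n}$. Therefore
\[
\tfrac12\log u_n-\log2\le\h(\theta)\le\tfrac12\log u_n ,
\]
and $R^k<u_n\le(5R)^k$ by \eqref{eqn:prod}. This gives the bounds for
$p\,\h(\xi)=\h(\theta)$. As $u_n>4$, it also shows that $\h(\xi)>0$. So $\xi$
is not a unit of $\K$, and $\h(\xi)\ge\frac12\log2$. The bounds for
$\lambda=(\sqrt R+2s)/(\sqrt R-2s)$ follow in the same way, since the ideal
generated by its numerator and denominator divides $4$.
\end{proof}

\subsection{Local Estimates}

\begin{lem}\label{lem:arch}
For any solution there are $\zeta\in\mu_p$ and purely imaginary numbers
$\eta,\Lambda$ such that
\[
\lambda=e^{\eta},\qquad \xi=\zeta\,e^{\eta/(2p)+\Lambda},\qquad
|\eta|\le4|z|,\qquad |\Lambda|\le2|z|^n .
\]
Moreover $0<|\theta-1|\le2|z|$ and $0<|\theta^2/\lambda-1|\le4|z|^n$.
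\end{lem}
\begin{proof}
The last inequality follows from \eqref{eqn:close}, as
$|G(-z)|^2=u_n/R^k\ge1$. Take $\eta=2\ii\arctan(2|z|)$. Since
$a_k(z)\ge a_{k-1}(z)>0$, we have $0<\arg\theta\le2\arctan|z|<\pi/2$, which
gives the bound for $\theta-1$. The argument of $e^{\eta/2}$ also lies in
$(0,\pi/2)$, so $\theta=e^{\eta/2+\ii\psi}$ with $|\psi|<\pi/2$. Now
$2|\sin\psi|\le4|z|^n$, whence $|\psi|\le\pi|z|^n$. Put
$\Lambda=\ii\psi/p$.
\end{proof}

We call the root of unity $\zeta$ produced by this proof the \emph{type} of
the solution.

\begin{lem}\label{lem:nonarch}
Given a solution, let $|\cdot|_v$ be a non-archimedean absolute value on
$\overline\Q$ with $|z|_v<1$. Then there are $w,T\in\overline\Q$ and
$\zeta'\in\mu_p$ such that
\[
\lambda=w^{2p},\qquad \xi=wT,\qquad |w-1|_v\le|z/p|_v,\qquad
|T-\zeta'|_v\le|z^n/p|_v .
\]
\end{lem}
\begin{proof}
Let $d\ge 2$ and $\gamma\in\overline\Q$, and let $\zeta'$ be a $d$-th root of
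unity nearest to $\gamma$. Then $|\gamma-\zeta''|_v\ge|\zeta'-\zeta''|_v$ for
every other $d$-th root of unity $\zeta''$. Taking the product, we get
\begin{equation}\label{eqn:nearest}
|\gamma-\zeta'|_v\le|(\gamma^d-1)/d|_v .
\end{equation}
The numbers $G(\pm z)$ and $1\pm2z$ are $v$-adic units,
$|\theta-1|_v\le|z|_v$, and $|\theta^2/\lambda-1|_v=|4z^n|_v$. By
\eqref{eqn:nearest} with $d=2$, some square root $\lambda'$ of $\lambda$
satisfies $|\theta/\lambda'-1|_v\le|z|_v^n$, and hence
$|\lambda'-1|_v\le|z|_v$. By \eqref{eqn:nearest} with $d=p$, some $p$-th root
$w$ of $\lambda'$ satisfies $|w-1|_v\le|z/p|_v$. Finally we apply
\eqref{eqn:nearest} to $T=\xi/w$, whose $p$-th power is $\theta/\lambda'$.
\end{proof}

\section{Solutions with Fixed Index and Exponent}\label{sec:small}

\begin{prop}\label{prop:small}
Fix $n$ and $p$, and consider the solutions with $\kappa\ge\kappa_0$.
\begin{enumerate}
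\item[(a)] If $\kappa_0>1-1/p$, then $H$ is effectively bounded in terms of
$n$, $p$ and $\kappa_0$.
\item[(b)] If $\kappa_0>4/p$, then $H$ is bounded in terms of $n$, $p$ and
$\kappa_0$.
\end{enumerate}
\end{prop}
\begin{proof}
The point $(z,\xi)$ lies on the curve
\[
\mathcal C:\qquad G(-Z)\,Y^p=G(Z).
\]
The zeros of $G(Z)G(-Z)$ are simple, so $\mathcal C$ is absolutely
irreducible. As a covering of the $Z$-line it is totally ramified over these
$2k$ points and unramified elsewhere. Its genus is therefore $(k-1)(p-1)$.

(a) Let $f\in\Q[[Z]]$ be the $p$-th root of $G(Z)/G(-Z)$ with $f(0)=1$. It
converges for $|Z|<1/2$. We may suppose that $|z|\le1/4$, and then
$\xi=\zeta'f(z)$ for some $\zeta'\in\mu_p$. Fix an integer
$M>k/(p\kappa_0-p+1)$. There is a non-zero $P\in\Z[Z,Y]$ with
\[
\deg_ZP\le(p-1)M,\qquad \deg_YP\le p-1,\qquad
P(Z,\zeta'f(Z))\equiv0\pmod{Z^{pM}} .
\]
Indeed, $\zeta'$ has degree at most $p-1$, so the congruence amounts to at
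most $(p-1)pM$ linear equations over $\Q$, and there are $(p-1)pM+p$
unknowns. We can compute such a $P$ for each $\zeta'$. Since
$\deg_YP<p$, it has only finitely many zeros on $\mathcal C$, and a resultant
locates them. So $P(z,\xi)\ne0$ once $H$ exceeds an effective bound. Then
\eqref{eqn:Liouville} and Lemma~\ref{lem:heights} give
\[
-(p-1)MH-k(H+1)\le\log|P(z,\xi)|\le-pM\kappa_0H+O(1),
\]
with an effective implied constant. By the choice of $M$, this bounds $H$.

(b) Here $p\ge5$. The involution $\iota(Z,Y)=(-Z,1/Y)$ of $\mathcal C$ is
defined over $\Q$ and maps $(z,\xi)$ to its complex conjugate. So $(z,\xi)$
gives a rational point of $\mathcal C/\iota$. On the smooth model, $\iota$
has exactly two fixed points, one over $Z=0$ and one over $Z=\infty$. Hence
$\mathcal C/\iota$ has genus $(k-1)(p-1)/2$. If $k\ge2$ this is at least $2$,
and the rational points are finite in number by Faltings' theorem \cite{Fa}.

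If $k=1$, the rational number $\xi+\xi^{-1}$ has height at most $2H/p+O(1)$.
By Lemma~\ref{lem:arch}, and because $\theta\ne1$,
\[
0<|(\xi+\xi^{-1})-(\zeta+\zeta^{-1})|\le6e^{-\kappa_0H}.
\]
As $\kappa_0p/2>2$, Roth's theorem \cite{Ro} bounds $H$.
\end{proof}

\section{Solutions with Large Index}\label{sec:large}

In this section $p$ is fixed, and we prove the following.

\begin{prop}\label{prop:large}
Suppose that $\kappa_0>\min\{1-1/p,\,4/p\}$. There are integers $r$ and $C$,
effectively computable from $p$ and $\kappa_0$, for which there do not exist
$r$ solutions $(R_l,q_l,n_l,p,\xi_l)$ of the same type with
\begin{equation}\label{eqn:separated}
\kappa_l\ge\kappa_0,\quad n_l\ge C\quad(1\le l\le r),\qquad H_1\ge C,\qquad
H_{l+1}\ge Cn_lH_l\quad(1\le l<r).
\end{equation}
If $\kappa_0>1-1/p$, we may take $r=1$.
\end{prop}

We shall need Roth's lemma, which we quote from \cite[Lemma 6.3.7]{BG}.

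\begin{lem}\label{lem:Roth}
Let $P\in\overline\Q[x_1,\dots,x_M]$ be non-zero, with partial degrees at
most $D_1,\dots,D_M$, where $D_j\ge1$. Let $\gamma\in\overline\Q^M$ and
$0<\sigma\le1/2$. Suppose that $D_{j+1}\le\sigma D_j$ for $j<M$, and that
$\sigma D_j\h(\gamma_j)\ge\h(P)+4MD_1$ for all $j$. Then some partial
derivative of $P$, of an order $(i_1,\dots,i_M)$ with
$\sum i_j/D_j\le2M\sigma^{1/2^{M-1}}$, does not vanish at $\gamma$.
\end{lem}

\subsection{Counting Conditions}
Let $A_l,B_l$ be positive integers, for $1\le l\le r$. Let $E_l$ be the space
of complex polynomials of degree at most $A_l$ in $X_l$ and at most $B_l$ in
$Y_l$, and let $E=E_1\otimes\dots\otimes E_r$. For $F\in E$ we write
$\widetilde F$ for the polynomial obtained by substituting
\[
X_l=w_l^{2p},\qquad Y_l=w_lT_l .
\]
It has the same non-zero coefficients as $F$. By the \emph{terms of $F$ at}
$(\zeta_1,\dots,\zeta_r)\in\mu_p^r$ we mean the monomials
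$\prod_l(w_l-1)^{i_l}(T_l-\zeta_l)^{j_l}$ that occur in the Taylor expansion
of $\widetilde F$. The \emph{weights} of such a monomial are
\[
\tau_l=\frac{i_l}{2A_l}+\frac{p\,j_l}{B_l}\qquad(1\le l\le r).
\]

\begin{lem}\label{lem:count}
Suppose that $\kappa_0>\min\{1-1/p,\,4/p\}$. We can compute, from $p$ and
$\kappa_0$, an integer $r\ge1$ and numbers $c>0$ and $t_1>t_0>0$ with
\begin{equation}\label{eqn:gain}
t_0+\kappa_0(t_1-t_0)>1
\end{equation}
that have the following property. If $\zeta\in\mu_p$ and all $A_l,B_l$ are
large enough, then the $F\in E$ satisfying {\rm (A)} and {\rm (B)} below form
a space of dimension at least $c\dim E$.
\begin{enumerate}
\item[(A)] Every term of $F$ at a point of $\mu_p^r$ has $\tau_l\ge t_0$ for
all $l$.
\item[(B)] For each Galois conjugate $\zeta'$ of $\zeta$, every term of $F$
at a point of $\{\zeta',1/\zeta'\}^r$ has $\sum_l\tau_l\ge rt_1$.
\end{enumerate}
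If $\kappa_0>1-1/p$, we may take $r=1$.
\end{lem}
\begin{proof}
For bounded $t\ge0$, the number of pairs $(i_l,j_l)$ with $\tau_l<t$ is
$(t^2/p+o(1))\dim E_l$ as $A_l,B_l\to\infty$, uniformly in $t$.

Suppose first that $\kappa_0>1-1/p$. Choose $\nu$ with
$p-1<\nu<\kappa_0/(1-\kappa_0)$, and put $r=1$, $t_1=1+\delta$ and
$t_0=1-\nu\delta$, where $\delta>0$ is small. Then \eqref{eqn:gain} holds.
As $\zeta$ has at most $p-1$ conjugates, the number of linear conditions,
divided by $\dim E$, is at most
\[
\frac{(p-1)t_1^2+t_0^2}{p}+o(1)
=1-\frac{2(\nu-p+1)}{p}\,\delta+O(\delta^2)+o(1).
\]
A small enough $\delta$ gives the result.

Suppose now that $\kappa_0>4/p$. Choose $\nu,\nu'$ with
$1/\kappa_0<\nu<\nu'<p/4$, and put $t_0=1-\delta$ and $t_1=t_0+\nu\delta$.
Again \eqref{eqn:gain} holds. Let $V_l\subseteq E_l$ consist of the
polynomials whose terms at all points of $\mu_p$ have weight at least $t_0$.
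Then $\dim V_l\ge(1-t_0^2-o(1))\dim E_l$, and every element of
$V=V_1\otimes\dots\otimes V_r$ satisfies (A).

Fix a conjugate $\zeta'$ of $\zeta$. For non-zero $F\in V_l$, write
$t_0+\delta s(F)$ for the least weight of a term of $F$ at $\zeta'$ or at
$1/\zeta'$. Choose a basis of $V_l$ adapted to the filtration defined by
$s$. For $0\le x\le p/2$, the proportion of basis elements with $s(F)<x$ is
at most
\[
\frac{2\bigl((t_0+\delta x)^2-t_0^2\bigr)}{p\,(1-t_0^2)}+o(1)
=\frac{2x}{p}+O(\delta)+o(1).
\]
So the mean of $\min\{s,p/2\}$ over the basis is at least
\[
\int_0^{p/2}\Bigl(1-\frac{2x}{p}\Bigr)dx-O(\delta)-o(1)
=\frac p4-O(\delta)-o(1).
\]
We fix $\delta$ so small that this exceeds $\nu'$ for large $A_l,B_l$.

The products $F_1\cdots F_r$ of basis elements form a basis of $V$. By
Chebyshev's inequality, the proportion of them with $\sum s(F_l)<r\nu$ is at
most $p^2/(r(\nu'-\nu)^2)$. We choose $r$ so that this is at most $1/(2p)$.
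All the other products satisfy (B) for $\zeta'$. Intersecting over the
conjugates $\zeta'$, we obtain a space of dimension at least
$\frac12\dim V\ge\frac12\delta^r\dim E$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:large}}
Take $r,c,t_0,t_1$ from Lemma~\ref{lem:count}. Suppose that we have $r$
solutions of type $\zeta$ satisfying \eqref{eqn:separated}, with $C$ large.
Let $U$ tend to infinity, the solutions being fixed, and put
\[
A_l=\lceil U/H_l\rceil,\qquad B_l=\lceil2pA_l/n_l\rceil .
\]
Constants implied by $O$ will be effective and depend only on $p$ and
$\kappa_0$. We have $B_l\le A_l\le A_1$, so for $F\in E$ the total degree of
$\widetilde F$ is at most $\Delta=r(2p+2)A_1=O(U/C)$. Also, for any monomial,
\begin{equation}\label{eqn:weight}
i_l+n_lj_l\ge2A_l\tau_l\ge2U\tau_l/H_l .
\end{equation}

\medskip
\noindent{\it The auxiliary polynomial.}
Conditions (A) and (B) form a system of linear equations that is stable under
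${\rm Gal}(\Q(\mu_p)/\Q)$, so its solution space is defined over $\Q$. Each
coefficient of the system is an element of $\mu_p$ times an integer of size
at most $2^\Delta$. Expanding in a power basis of $\Z[\mu_p]$, we obtain an
equivalent system with integer coefficients of size at most $2^\Delta$. Its
rank is at most $(1-c)\dim E$, and $\log\dim E=o(U)$. We apply Siegel's lemma
to a maximal independent set of these equations. It provides a non-zero
$F\in E$ satisfying (A) and (B), with integer coefficients of size
$\exp O(U/C)$.

\medskip
\noindent{\it Non-vanishing.}
We apply Lemma~\ref{lem:Roth} to $\widetilde F$, with the variables in the
order $w_1,T_1,\dots,w_r,T_r$ and the degree bounds
$3pA_1,B_1,\dots,3pA_r,B_r$. We take the point at which $w_l$ is a $2p$-th
root of $\lambda_l$ and $T_l=\xi_l/w_l$. By Lemma~\ref{lem:heights},
\[
\h(w_l)\ge\frac{H_l-2}{2p},\qquad
\h(T_l)\ge\h(\xi_l)-\h(w_l)\ge\frac{n_lH_l}{4p}.
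\]
So each degree bound times the corresponding height is at least $U/2$. By
\eqref{eqn:separated}, each degree bound is at most $2/C$ times the previous
one. The lemma therefore applies with $\sigma=O(1/C)$. It gives a derivative
of $\widetilde F$, of orders $i_l^*$ in $w_l$ and $j_l^*$ in $T_l$, that does
not vanish at our point. Put
\[
\omega_l=\frac{i_l^*}{2A_l}+\frac{p\,j_l^*}{B_l},\qquad
\omega=\sum_l\omega_l .
\]
Then $\omega=O(C^{-1/2^{2r-1}})$, and in particular we may suppose that
$\omega<t_0$.

Define $F^*\in E$ by multiplying the coefficient of
$\prod X_l^{a_l}Y_l^{b_l}$ in $F$ by
\[
\prod_l\binom{2pa_l+b_l}{i_l^*}\binom{b_l}{j_l^*}.
\]
Then $\widetilde{F^*}$ is our derivative multiplied by
$\prod w_l^{i_l^*}T_l^{j_l^*}/(i_l^*!\,j_l^*!)$. So $F^*$ has integer
coefficients of size $\exp O(U/C)$, and
\[
\Omega=F^*(\lambda_1,\xi_1,\dots,\lambda_r,\xi_r)
\]
is a non-zero element of the compositum $\LL$ of the fields $\K_l$. The
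weights of any term of $F^*$ are at least $\tau_l-\omega_l$, where the
$\tau_l$ are the weights of some term of $F$ at the same point.

\medskip
\noindent{\it The infinite places.}
A complex embedding of $\LL$ maps each pair $(\lambda_l,\xi_l)$ to itself or
to its complex conjugate. By Lemma~\ref{lem:arch}, the image has the form
$(w_l^{2p},w_lT_l)$ with
\[
|w_l-1|\le|z_l|,\qquad |T_l-\zeta^{\pm1}|\le2|z_l|^{n_l}.
\]
By (A) and (B), the terms of $F$ at a point of $\{\zeta,1/\zeta\}^r$ satisfy
\[
\sum_l\kappa_l\tau_l\ge t_0\sum_l\kappa_l+\kappa_0r(t_1-t_0).
\]
We expand $\widetilde{F^*}$ at the appropriate point and use \eqref{eqn:z}
and \eqref{eqn:weight}. For each $v\mid\infty$ this gives
\begin{equation}\label{eqn:infinite}
\log|\Omega|_v\le
-2U\Bigl(t_0\sum_l\kappa_l+\kappa_0r(t_1-t_0)-\omega\Bigr)+O(U/C).
\end{equation}

\medskip
\noindent{\it The finite places.}
Let $v\nmid\infty$. For each $l$ with $|z_l|_v<1$, we substitute for
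$X_l,Y_l$ and expand about the point $(1,\zeta')$ given by
Lemma~\ref{lem:nonarch}. For the other $l$ we keep the variables $X_l,Y_l$.
The coefficients of the resulting expansion of $F^*$ are algebraic integers.
By (A), its monomials have $l$-th weight at least $t_0-\omega_l$ for every
$l$ of the first kind. Hence
\begin{multline*}
\log|\Omega|_v\le\Delta\log|1/p|_v
+\sum_l\bigl(A_l\log^+|\lambda_l|_v+B_l\log^+|\xi_l|_v\bigr)\\
-\sum_l\frac{2U(t_0-\omega_l)}{H_l}\log^+|1/z_l|_v .
\end{multline*}
By Lemma~\ref{lem:heights}, each of $A_l\h(\lambda_l)$ and $B_l\h(\xi_l)$ is
at most $U+O(U/C)$ for large $U$. Summing over $v$ with the help of
\eqref{eqn:z}, we get
\begin{equation}\label{eqn:finite}
\sum_{v\nmid\infty}d_v\log|\Omega|_v\le
2rU-2U\Bigl(t_0\sum_l(1-\kappa_l)-\omega\Bigr)+O(U/C).
\end{equation}

\medskip
The product formula, with \eqref{eqn:infinite} and \eqref{eqn:finite}, now
yields
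\[
r\bigl(t_0+\kappa_0(t_1-t_0)-1\bigr)\le2\omega+O(1/C).
\]
This contradicts \eqref{eqn:gain} as soon as $C$ exceeds an effective bound
depending on $p$ and $\kappa_0$. \qed

\section{A Linear Form in Three Logarithms, One of Them Small}\label{sec:logs}

The number $\Lambda$ of Lemma~\ref{lem:arch} is a linear form in $\log\xi$,
$\log\lambda$ and $2\pi\ii$. General lower bounds for it involve the product
of the heights of $\xi$ and $\lambda$. We need their maximum instead. We make
no attempt to optimise the power of $\log p$.

\begin{prop}\label{prop:logs}
Let $p$ be a prime exceeding an effective constant that depends only on
$\kappa_0$, and put $N=2\lceil\log p\rceil$. Let $\zeta\in\mu_p$, and let
$\eta,\Lambda$ be purely imaginary. Suppose that $\lambda=e^\eta$ and
$\xi=\zeta e^{\eta/(2p)+\Lambda}$ lie in the same imaginary quadratic field,
and that $\lambda$ is not a root of unity. Let $H$ be a real number with
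\[
H\ge\sqrt p,\qquad \h(\lambda)\le2H,\qquad |\eta|\le4e^{-\kappa_0H}.
\]
Then
\[
\log|\Lambda|\ge-20N^{10}\max\{\h(\xi),H\}.
\]
\end{prop}

The proof takes up the rest of this section. Throughout it, $p$ is large in
terms of $\kappa_0$.

\subsection{The Parameters}
Write $\zeta=e^{2\pi\ii g/p}$ with $0\le g<p$, and put
\[
h^*=\max\{\h(\xi),H\},\qquad S=N^3,\qquad B=\lceil N^7h^*/H\rceil,\qquad
U=SBH,
\]
\[
(A,L)=\begin{cases}(\lfloor BH\rfloor,\,N^7)&\text{if $g\ne0$,}\\
(1,\,N^4)&\text{if $g=0$,}\end{cases}
\qquad T_1=N^2A,\qquad T_2=SB .
\]
Then $N^{10}h^*\le U\le2N^{10}h^*$. We also have
\[
NT_1=AS\le U,\qquad NT_2\le HT_2=U,\qquad LSh^*\le U,\qquad ABL\le e^U,
\]
as well as $S\le B$ and $L<\sqrt p$. If $g\ne0$, then $BL\le A$. We assume
that $|\Lambda|\le e^{-10U}$ and derive a contradiction.

\subsection{An Auxiliary Function}
For integers $c_{abl}$ of absolute value at most $e^U$, consider
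\[
\Phi(t,v)=\sum_{a=0}^{A-1}\sum_{b=0}^{B-1}\sum_{l=0}^{L-1}c_{abl}
\exp\Bigl(\Bigl(a+\frac{gl}{p}\Bigr)t+\Bigl(b+\frac{l}{2p}\Bigr)v\Bigr).
\]
Put $\varrho=e^{-\kappa_0H/2}$.

\begin{lem}\label{lem:aux}
The $c_{abl}$ can be chosen, not all zero, so that $|\Phi(t,v)|\le6e^{-6U}$
for $|t|\le7S$ and $|v|\le\varrho$.
\end{lem}
\begin{proof}
The coefficients of $t$ and $v$ in the exponents are at most $2A$ and $B$
respectively. So $|\Phi|\le e^{59U}$ for $|t|\le28S$ and $|v|\le1$. Write
\[
\Phi=\sum_{i,j\ge0}\psi_{ij}\Bigl(\frac{t}{28S}\Bigr)^iv^j .
\]
The $\psi_{ij}$ are real linear forms in the $c_{abl}$, and
$|\psi_{ij}|\le e^{59U}$ by Cauchy's inequalities. Let $I=\lceil65U\rceil$
and $J=\lceil130U/(\kappa_0H)\rceil$. Let $M$ be the number of forms
$\psi_{ij}$ with $i<I$ and $j<J$ that are not identically zero.

If $g\ne0$, then $M=O(U^2/H)$ and $ABL\ge NU^2/(2H)$. If $g=0$, then $\Phi$
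does not depend on $t$, so $M=O(U/H)$, while $ABL=NU/H$. The implied
constants depend only on $\kappa_0$. Thus in both cases $ABL>66M$.

There are at least $e^{UABL}$ integer vectors with $0\le c_{abl}\le e^U$. The
values of the $M$ forms at these vectors lie in at most $e^{66UM}$ cubes of
side $e^{-6U}$. Subtracting two vectors that give the same cube, we obtain
$|\psi_{ij}|\le e^{-6U}$ for $i<I$ and $j<J$. For $|t|\le7S$ and
$|v|\le\varrho$ it follows that
\[
|\Phi(t,v)|\le2e^{-6U}+2e^{59U}(4^{-I}+\varrho^J)\le6e^{-6U}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:vanish}
With this choice, for $0\le i<T_1$, $0\le j<T_2$ and $0\le s<S$ we have
\begin{equation}\label{eqn:vanish}
\sum_{a,b,l}c_{abl}\Bigl(a+\frac{gl}{p}\Bigr)^i
\Bigl(b+\frac{l}{2p}\Bigr)^j\lambda^{bs}\xi^{ls}=0 .
\end{equation}
\end{lem}
\begin{proof}
It is equivalent to prove, in the same range, the vanishing of
\[
\Omega=\sum_{a,b,l}c_{abl}\binom{pa+gl}{i}\binom{2pb+l}{j}
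\lambda^{bs}\xi^{ls}.
\]
For integers $0\le i\le T$ and $0\le x\le2pT$ we have
$\binom xi\le\binom{x+T}{T}\le(9p)^T\le e^{NT}$. So both binomial
coefficients in $\Omega$ are at most $e^U$. Let $\Omega'$ be the same sum
with $\xi$ replaced by $\zeta e^{\eta/(2p)}$. Since
$|e^{ls\Lambda}-1|\le LS|\Lambda|$, we have
$|\Omega-\Omega'|\le e^{5U}|\Lambda|\le e^{-5U}$.

Now $\Omega'$ is the coefficient of $x^iy^j$ in
\[
\Phi\bigl(2\pi\ii s+p\log(1+x),\ s\eta+2p\log(1+y)\bigr).
\]
We have $|s\eta|\le4S\varrho^2\le\varrho/2$. So for $|x|\le1/(2p)$ and
$|y|\le\varrho/(8p)$, the argument of $\Phi$ lies in the polydisc of
Lemma~\ref{lem:aux}. As $8p/\varrho\le e^H$, Cauchy's inequalities give
\[
|\Omega'|\le6e^{-6U}(2p)^{T_1}(8p/\varrho)^{T_2}\le6e^{-4U}.
\]
Thus $|\Omega|<e^{-3U}$. If $\Omega$ were non-zero, \eqref{eqn:Liouville}
would give
\[
\log|\Omega|\ge-BS\,\h(\lambda)-LS\,\h(\xi)\ge-3U.\qedhere
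\]
\end{proof}

\subsection{The Zero Estimate}
It remains to show that \eqref{eqn:vanish} is impossible. We use the
following observation twice.

\begin{lem}\label{lem:Wronskian}
Let $\mathcal W$ be the space spanned by $\rho$ linearly independent
functions $\phi_f(e^t)e^{\nu_ft}$, where the $\phi_f$ are polynomials of
degree less than $D$ and the $\nu_f$ are constants. Suppose that there are
$S'$ points $t$, with distinct values of $e^t$, at each of which some
$\rho'$-dimensional subspace of $\mathcal W$ vanishes to order at least $T$.
Then $S'\rho'(T-\rho)\le\rho D$.
\end{lem}
\begin{proof}
The Wronskian of $\mathcal W$ is an exponential times a non-zero polynomial
in $e^t$ of degree at most $\rho D$. Computing it in a basis that extends a
basis of the given subspace, we see that it vanishes to order at least
$\rho'(T-\rho)$ at each of the points.
\end{proof}

Let $\partial=X\,\partial/\partial X+(2p)^{-1}Y\,\partial/\partial Y$. For a
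polynomial $P(X,Y)$ put
\[
{\rm ev}(P)=\bigl((\partial^jP)(\lambda^s,\xi^s)\bigr)_{0\le j<T_2,\ 0\le s<S}.
\]

\begin{lem}\label{lem:few}
Let $P=\sum_{l<L}\phi_l(X)Y^l$ be non-zero, with $\deg\phi_l<B$. If at most
$S^2/4$ of the $\phi_l$ are non-zero, then ${\rm ev}(P)\ne0$.
\end{lem}
\begin{proof}
Let $\rho$ be the number of non-zero $\phi_l$. The corresponding functions
$\phi_l(e^t)e^{lt/(2p)}$ are linearly independent, because the numbers
$l/(2p)$ are distinct modulo $1$. If ${\rm ev}(P)=0$, then for each $s<S$ the
function
\[
\sum_l\bigl(\xi e^{-\eta/(2p)}\bigr)^{ls}\phi_l(e^t)\,e^{lt/(2p)}
\]
vanishes to order at least $T_2$ at $t=s\eta$. The numbers $\lambda^s$ are
distinct, so Lemma~\ref{lem:Wronskian} gives $S(SB-\rho)\le\rho B$. As
$S\le B$, this forces $\rho\ge S^2/2$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:logs}]
If $g=0$, then $A=1$ and $L\le S^2/4$. So \eqref{eqn:vanish} with $i=0$
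contradicts Lemma~\ref{lem:few}.

Suppose that $g\ne0$. Let $\rho_l$ be the rank of the matrix
$(c_{abl})_{a,b}$, and write
\[
\sum_{a,b}c_{abl}Z^aX^b=\sum_{f=1}^{\rho_l}\chi_{lf}(Z)\,\phi_{lf}(X).
\]
Here, for each $l$, the $\chi_{lf}$ are linearly independent polynomials of
degree less than $A$, and the $\phi_{lf}$ are linearly independent
polynomials of degree less than $B$. Put $\rho=\sum\rho_l$, so that
$1\le\rho\le BL\le A$.

Let $\mathcal M$ be the matrix whose $\rho$ columns are the vectors
${\rm ev}(\phi_{lf}(X)Y^l)$. By Lemma~\ref{lem:few}, the columns belonging to
any $S^2/4$ values of $l$ are linearly independent. Choosing the values with
the largest $\rho_l$, we see that $\mathcal M$ has rank
\[
\rho'\ge\frac{S^2}{4L}\,\rho=\frac{\rho}{4N}.
\]

The numbers $gl/p$ are distinct modulo $1$, so the $\rho$ functions
$\chi_{lf}(e^t)e^{glt/p}$ are linearly independent. Equations
\eqref{eqn:vanish} say that the combination of these functions given by any
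row of $\mathcal M$ vanishes to order at least $T_1$ at $t=0$. By
Lemma~\ref{lem:Wronskian}, $\rho'(T_1-\rho)\le\rho A$. But
$T_1-\rho\ge(N^2-1)A$. Hence $N^2-1\le4N$, which is false for large $p$.

We conclude that $\log|\Lambda|>-10U\ge-20N^{10}h^*$.
\end{proof}

\section{A Bound for the Exponent $p$}\label{sec:exponent}

\begin{prop}\label{prop:exponent}
For solutions with $\kappa\ge\kappa_0$, the prime $p$ is effectively bounded
in terms of $\kappa_0$.
\end{prop}
\begin{proof}
Implied constants in this proof are effective and depend only on $\kappa_0$.
We begin with a special case of Matveev's theorem \cite{Mat}; see also
\cite[Theorem 9.4]{BMS}. If $\gamma_1,\gamma_2$ are elements of modulus $1$
of a quadratic field, and $b_1,b_2$ are integers of size at most $2p$ with
$\gamma_1^{b_1}\gamma_2^{b_2}\ne1$, then
\[
-\log|\gamma_1^{b_1}\gamma_2^{b_2}-1|\ll
(1+\h(\gamma_1))(1+\h(\gamma_2))\log p .
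\]
By Lemma~\ref{lem:heights}, $1\ll\h(\xi)\ll nH/p$ and $1+\h(\lambda)\ll H$.
We apply the estimate to $\xi^{2p}\lambda^{-1}-1$ and to $\xi^p-1$, and
compare with Lemma~\ref{lem:arch}. This gives
\[
nH\ll\frac{nH}{p}\,H\log p,\qquad H\ll\frac{nH}{p}\log p .
\]
For large $p$, the first inequality shows that $H\ge\sqrt p$. Then
$0<\h(\lambda)\le2H$, and Proposition~\ref{prop:logs} applies. The second
inequality shows that $\max\{\h(\xi),H\}\ll nH(\log p)/p$. Therefore
\[
\kappa_0nH-\log2\le-\log|\Lambda|\ll nH\,\frac{(\log p)^{11}}{p}.
\]
As $nH\gg p$, this bounds $p$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Lehmer} and~\ref{thm:theta}}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
We may suppose that $\eps$ is rational, that $R\ge4$ and that $R>q$, so that
we have a solution. Note that $R\ge q^{t}$ is equivalent to
$\kappa\ge1-1/t$.

For (a), take $\kappa_0=1-1/(p+\eps)$, and suppose that $\kappa\ge\kappa_0$.
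Proposition~\ref{prop:large}, with $r=1$, shows that $H<C$ or $n<C$. In the
second case Proposition~\ref{prop:small}(a) bounds $H$. Thus either
$R<q^{p+\eps}$, or $R$ is effectively bounded in terms of $p$ and $\eps$.

Part (b) is Proposition~\ref{prop:exponent} with $\kappa_0=\eps/(1+\eps)$.

In proving (c) we may fix $p$, by (b), and suppose that $p\ge7$, by (a). Then
$\kappa_0=1-1/(e(p)+\eps)$ exceeds $4/p$. Take $r$ and $C$ from
Proposition~\ref{prop:large}. Suppose that $H$ is unbounded on the solutions
with $\kappa\ge\kappa_0$. By Proposition~\ref{prop:small}(b), it is unbounded
on those with $n\ge C$, and hence on those of some fixed type. We can then
choose $r$ of them successively so that \eqref{eqn:separated} holds. This
contradiction proves (c).

It remains to show that $e(p)$ is optimal, and for this we take $n=3$. For
positive integers $a,b$ put $\gamma=\sqrt a+\ii\sqrt b$. Then
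$\gamma^p=a'\sqrt a+\ii b'\sqrt b$ with $a',b'\in\Z$. When $a'b'\ne0$, let
$q/R$ be the fraction $bb'^2/(aa'^2)$ in lowest terms. Then
\[
\K=\Q(\sqrt{-ab}),\qquad \theta_3=(\gamma/\overline\gamma)^{\pm p},\qquad
R\le(a+b)^p,\qquad q/R=\tan^2(p\arg\gamma),
\]
and $\gamma/\overline\gamma\in\K$. If $p\ge5$, let $a/b$ run through the
convergents of the irrational number $\cot^2(\pi/p)$. Then
$0<|\arg\gamma-\pi/p|\ll b^{-2}$, so that $q/R\ll b^{-4}\ll R^{-4/p}$. If
$p=3$, take $b=3a+1$. Then $0<|\arg\gamma-\pi/3|\ll b^{-1}$, so that
$q/R\ll b^{-2}\ll R^{-2/3}$. In both cases $R\to\infty$ and
$R\gg q^{e(p)}$, the implied constants depending only on $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lehmer}]
The first assertion of Lemma~\ref{lem:heights} was proved using only the
coprimality of $R$ and $q$. As $u_n$ is odd, it shows that $\Gamma^2$ and
$\overline\Gamma^2$ are coprime integers of $\K$. Their product is $y^{2m}$,
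so $(\Gamma^2)=\mathfrak a^m$ for some ideal $\mathfrak a$ of $\K$.

Suppose that the class of $\mathfrak a$ does not have order $m$. Then
$\mathfrak a^{m/p}$ is principal for some prime $p\mid m$. By hypothesis $p$
is odd and every unit of $\K$ is a $p$-th power. So $\Gamma^2$ is a $p$-th
power in $\K$, and the same is true of $\theta=\Gamma^2/y^m$. Parts (a) and
(b) of Theorem~\ref{thm:theta}, with $\eps=1$, now give $R\le(2q)^C$ with an
effective absolute constant $C$. Part (c) gives $R\le C_3q^{5+\eps}$, since
$e(p)\le5$ for all $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Fib}}

We may suppose that $p$ is prime and, by the result of \cite{NP} quoted in
Section~\ref{sec:survey}, that it is odd. By the theorem of Peth\H{o} and
Shorey--Stewart quoted there, it suffices to bound $x$ effectively. Write
$F_j$ for $F_j(x)$. We use the standard facts that
$\gcd(F_i,F_j)=F_{\gcd(i,j)}$, and that $\gcd(F_d,F_n/F_d)$ divides $n/d$
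whenever $d\mid n$.

Let $d$ be the largest divisor of $n$ that is prime to $6$, and suppose first
that $d>1$. The number $F_{12}$ is divisible by $F_3=x^2+1$ and by
$F_4=x(x^2+2)$, and hence by $6$. So $F_d$ is prime to $6$, and therefore to
$F_n/F_d$. It follows that $F_d$ is an odd $p$-th power. We apply
Theorem~\ref{thm:Lehmer}(a) with $R=x^2$, $q=1$ and $m=p$. Since
$\K=\Q(\ii)$ has class number $1$, we obtain $x^2\le2^C$.

Suppose now that $d=1$. If $3\mid n$, then every prime other than $2$ and $3$
divides $F_3$ to a power that is a multiple of $p$. As $x^2+1$ is divisible
by neither $3$ nor $4$, it equals $w^p$ or $2w^p$ for some integer $w$. If
$3\nmid n$, then $n$ is a power of $2$ and $4\mid n$. The same argument with
$F_4$, where now only the prime $2$ is exceptional, shows that $x^2+2$ equals
$w^p$ or $2w^p$.

By theorems of Baker and of Schinzel and Tijdeman
\cite[Chapters 6 and 10]{ST}, if $f\in\Q[X]$ has at least two simple zeros,
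then the integer solutions of $f(x)=w^p$ with $|w|>1$ and $p\ge3$ are
effectively bounded in terms of $f$. This bounds $x$ in each of our four
equations, the case $w=1$ being trivial. Theorem~\ref{thm:Fib} is proved.
\qed

\begin{proof}[Proof of the Corollary]
The first equation reduces to the second on replacing $(X,D)$ by $(2X,4D)$.
Suppose that the second has two solutions. Let $(x,y_1)$ be the least
positive solution of $X^2-DW^2=-4$, and put $\alpha=(x+y_1\sqrt D)/2$. The
positive solutions of this equation correspond to the odd powers
$\alpha^n$, and they have $W=y_1F_n(x)$. So $y_1F_n(x)$ and $y_1F_{n'}(x)$
are $p$-th powers for some odd $n'<n$. Their greatest common divisor is
$y_1F_d(x)$, where $d=\gcd(n,n')$, and it is a $p$-th power too. Put
$x'=\alpha^d-\alpha^{-d}$. Then $F_{n/d}(x')=F_n(x)/F_d(x)$ is a $p$-th
power, and $n/d\ge3$. Theorem~\ref{thm:Fib} bounds $x'$, and
$D\le x'^2+4$.
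\end{proof}

\end{document}
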